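\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\transp}{^{\top}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}

\begin{document}

\title[A Short Proof for Shortest Two-Face Paths]
{A Short Proof for Shortest Vertex-Disjoint\\ Two-Face Paths in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a directed planar graph of complexity $n$ with nonnegative arc
lengths, $k$ sources on one face, and $k$ corresponding sinks on another.
Colin de Verdi\`ere and Schrijver showed that vertex-disjoint paths of
minimum total length, joining each source to its own sink, can be found in
$O(kn\log n)$ time. We give a short proof of this theorem, in which
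optimality is certified by a single flow in the dual graph.
\end{abstract}

\maketitle

\section{Introduction}

An instance of the \emph{shortest vertex-disjoint paths problem} is a graph
with nonnegative lengths and $k$ pairs of terminals $(s_i,t_i)$. A
\emph{solution} is a family of $k$ vertex-disjoint paths, the $i$th going
from $s_i$ to $t_i$, and one asks for a solution of minimum total length.

In planar graphs, deciding whether a solution exists is NP-hard~\cite{KL84},
but takes polynomial time for fixed $k$~\cite{S94}. When the sources lie on
one face and the sinks on another, Ripphausen-Lipa et al.~\cite{RWW96} find
a solution in linear time, disregarding lengths. Shortest solutions for
other placements of the terminals on one or two faces are studied, for
instance, in~\cite{BNZ15,CD25}. Our purpose is to give a simpler proof of
the following result.

\begin{theorem}[Colin de Verdi\`ere and Schrijver~\cite{CS08,CS11}]
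\label{thm_main}
Suppose that $G$ is a directed plane graph with $n$ vertices and arcs in
total and with nonnegative arc lengths, that $s_1,\ldots,s_k$ lie on a face
$S$, and that $t_1,\ldots,t_k$ lie on a different face $T$. In
$O(kn\log n)$ time, one can find a shortest solution or determine that
there is no solution.
\end{theorem}

Here $k$ is part of the input, and arithmetic operations on lengths take
unit time. The only proof of this bound that we know is the original one;
seminar notes by Schrijver~\cite{Snotes} present the polynomial-time
solvability of the problem.

The plan of the algorithm is due to~\cite{CS08}. Vertices are replaced by
rings, a minimum-cost flow is computed, and this flow is ``rotated'', by
maximum flow computations in the dual graph, until its winding number gives
the right pairing of the terminals. The analysis in~\cite{CS08} regards a
rotation as a shortest circuit in a residual graph. It relies on circuit
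decompositions, on the convexity of the optimal cost in the winding number,
on two equivalence relations between length functions, and on a topological
lemma that turns inclusionwise minimal dual cuts into circuits. The
capacities are perturbed to obtain such cuts.

Two changes make all of this unnecessary. First, we add up the dual flows
and keep track of the \emph{value} of their sum. This value is a Lagrange
multiplier for the winding number, so one inequality
(Lemma~\ref{lem_cert}) compares the current flow with flows of every
winding number. It proves both optimality and infeasibility. Second, we
rotate by flipping the flow on \emph{all} the arcs of an arbitrary minimum
cut, whose shape then plays no role.

The ideas behind these changes are classical. Face potentials go back to
Hassin~\cite{H81}; see also~\cite{KNK93}. Alternating maximum flows with
changes along minimum cuts is the primal-dual method of Ford and
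Fulkerson~\cite{FF62}, which we run in the dual graph. The duality between
cheapest circulations in a homology class and flows in the dual graph
appears in Chambers et al.~\cite{CEN12}; see also~\cite{MSW19}.
Erickson~\cite{E10} uses a multiplier on the crossings with a fixed path to
analyze planar maximum flows.

Like the original proof, ours calls Dijkstra's algorithm and the following
algorithm of Borradaile and Klein~\cite{BK09}: \emph{in a directed planar
graph of complexity $n$ with nonnegative capacities, a maximum flow between
two given vertices can be computed in $O(n\log n)$ time.}

Sections~\ref{sec_prelim} and~\ref{sec_flows} give the reduction
of~\cite{CS08} to flows and winding numbers, with proofs.
Section~\ref{sec_cert} introduces certificates. Section~\ref{sec_turn}
shows how to rotate a flow together with its certificate, and concludes.

\section{Preliminaries}\label{sec_prelim}

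We may suppose $k\le n$, since otherwise two sources coincide. Draw a new
vertex $s$ inside $S$ and a new vertex $t$ inside $T$, with arcs
$a_i=(s,s_i)$ and $b_i=(t_i,t)$ of length zero. The graph remains planar,
and we fix an embedding of it in the sphere, which takes linear
time~\cite{HT74}. We keep only the connected component of $s$; if it misses
$t$, there is no solution. Number the pairs so that $a_1,\ldots,a_k$ appear
clockwise around $s$. Indices are taken modulo $k$.

Next, replace each vertex $v\ne s,t$ by a \emph{ring}: a directed circuit
of length zero, with one vertex for each arc end at $v$, bounding a new
face that lies on the right of its arcs. This gives a connected plane graph
$D=(W,A)$ of complexity $O(n)$, with lengths $\lambda\in\RR^A$,
$\lambda\ge0$.

A \emph{$k$-flow} is a flow $x\in\{0,1\}^A$ of value $k$ from $s$ to $t$;
its \emph{length} is $\lambda\transp x$. All vertices except $s$ and $t$
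have degree three. Hence $x$ consists of paths $P_1,\ldots,P_k$ from $s$ to
$t$ that share only their ends, where $P_i$ starts with $a_i$, and possibly
of circuits that meet none of these paths. The paths cut the sphere into
$k$ regions $R_1,\ldots,R_k$, with $R_i$ on the right of $P_i$ and on the
left of $P_{i+1}$. In particular, $P_1,\ldots,P_k$ enter $t$ in
counterclockwise order. Call $x$ \emph{proper} if $P_i$ ends with $b_i$ for
every $i$.

\begin{proposition}\label{prp_gd}
Every solution in $G$ yields a proper $k$-flow of the same length. Every
proper $k$-flow yields, in $O(n)$ time, a solution in $G$ that is no
longer.
\end{proposition}

\begin{proof}
Given a solution, extend its $i$th path by $a_i$ and $b_i$, and route it
along the rings of its vertices. This proves the first assertion.

Conversely, consider a proper $k$-flow. If $P_i$ visits a ring, it uses an
arc of that ring, so the face of the ring lies in $R_i$. Thus no ring is
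visited by two paths. Contracting the rings and deleting $s$ and $t$ turns
the $P_i$ into vertex-disjoint walks from $s_i$ to $t_i$ in $G$, which we
shortcut to paths.
\end{proof}

It therefore suffices to find a shortest proper $k$-flow. We assume that
$b_1,\ldots,b_k$ appear counterclockwise around $t$, as otherwise no
$k$-flow is proper.

\section{Flows and winding numbers}\label{sec_flows}

Write $\lft(a)$ and $\rgt(a)$ for the faces of $D$ on the two sides of an
arc $a$. Put $\sigma=\rgt(a_1)$ and $\tau=\rgt(b_1)$, and fix a path $U$
from $\sigma$ to $\tau$ in the undirected dual graph of $D$. Set $u(a)=1$
if $U$ crosses $a$ from left to right, $u(a)=-1$ if it does so from right
to left, and $u(a)=0$ otherwise. The \emph{winding number} of a $k$-flow
$x$ is the integer $w(x)=u\transp x$.

\begin{lemma}\label{lem_proper}
A $k$-flow $x$ is proper if and only if $k$ divides $w(x)$.
\end{lemma}

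\begin{proof}
Let $P_j$ be the path that ends with $b_1$. By the cyclic orders at $t$,
$x$ is proper exactly when $j=1$. The path $U$ starts in $R_1$ and ends in
$R_j$, and crossing one of the paths from left to right raises the index of
the region by one. So the paths contribute $j-1$ to $w(x)$, modulo $k$. A
circuit of $x$ avoids $P_1$, which is incident with both $\sigma$ and
$\tau$. Hence the circuit does not separate these faces, and it contributes
zero.
\end{proof}

If $\sigma=\tau$, then all $k$-flows are proper, and we have an ordinary
minimum-cost flow problem, solved by the standard method recalled in
Lemma~\ref{lem_start}. So assume $\sigma\ne\tau$.

We read a vector $\varphi\in\RR^A$ as sending $\varphi(a)$ units from
$\lft(a)$ to $\rgt(a)$ across each arc $a$; a negative amount travels the
other way. It is a \emph{dual flow of value $\theta$} if its net inflow is
$\theta$ at $\tau$, $-\theta$ at $\sigma$, and zero at all other faces. For
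example, $u$ is a dual flow of value one.

For a real function $h$ on the faces, let
$\delta h(a)=h(\rgt(a))-h(\lft(a))$. These differences telescope around
each vertex, so $\delta h$ is a circulation in $D$. Every circulation has
this form: it is a linear combination of unit flows around circuits of the
underlying undirected graph, and such a unit flow is $\delta\one_Z$, where
$Z$ is the set of faces on the right side of the circuit. Finally, if
$\varphi$ is a dual flow of value $\theta$, the coefficient of $h(f)$ in
$\varphi\transp\delta h$ is the net inflow at the face $f$. Therefore
\begin{equation}\label{eq_pairing}
  \varphi\transp\delta h=\theta\,\bigl(h(\tau)-h(\sigma)\bigr).
\end{equation}

\section{Certificates}\label{sec_cert}

Say that $\varphi\in\RR^A$ \emph{fits} $x\in\{0,1\}^A$ if, for every arc
$a$,
\begin{equation}\label{eq_fit}
  \varphi(a)\le\lambda(a)\ \text{ when }x(a)=0,
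  \qquad
  \varphi(a)\ge\lambda(a)\ \text{ when }x(a)=1.
\end{equation}
An arc is \emph{tight} if $\varphi(a)=\lambda(a)$. Flipping the value of
$x$ on tight arcs preserves~\eqref{eq_fit}. A \emph{certificate} for a
$k$-flow $x$ is a dual flow of nonnegative value that fits $x$.

\begin{lemma}\label{lem_cert}
If a $k$-flow $x$ has a certificate $\varphi$ of value $\theta$, then every
$k$-flow $y$ satisfies
\[
  \lambda\transp y-\lambda\transp x\ \ge\ \theta\,\bigl(w(y)-w(x)\bigr).
\]
In particular, $x$ is shortest among the $k$-flows of winding number at
least $w(x)$.
\end{lemma}

\begin{proof}
By~\eqref{eq_fit}, $(\lambda(a)-\varphi(a))(y(a)-x(a))\ge0$ for each arc
$a$. The vector $y-x$ is a circulation, say $\delta h$.
Applying~\eqref{eq_pairing} to $\varphi$ and then to $u$ gives
\[
  \lambda\transp(y-x)\ \ge\ \varphi\transp(y-x)
  =\theta\,\bigl(h(\tau)-h(\sigma)\bigr)=\theta\,u\transp(y-x).\qedhere
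\]
\end{proof}

A first certificate is supplied by the textbook method of successive
shortest paths~\cite{EK72}, which we recall.

\begin{lemma}\label{lem_start}
In $O(kn\log n)$ time, we can find a $k$-flow with a certificate of value
zero, or determine that there is no $k$-flow.
\end{lemma}

\begin{proof}
We maintain a flow $x\in\{0,1\}^A$ from $s$ to $t$ and a potential
$p\in\RR^W$ such that the vector $\varphi$ given by $\varphi(a)=p(v')-p(v)$
for $a=(v,v')$ fits $x$. Initially $x=0$ and $p=0$.

Repeat the following $k$ times. Reverse the arcs with $x(a)=1$, give each
arc the length $|\lambda(a)-\varphi(a)|$, and compute the distances $d$
from $s$ by Dijkstra's algorithm. If $d(t)=\infty$, then $x$ is a maximum
flow and no $k$-flow exists. Otherwise add $\min\{d(v),d(t)\}$ to each
$p(v)$. By the triangle inequality $\varphi$ still fits $x$, and the arcs
of a shortest path from $s$ to $t$ have become tight. Flip $x$ on these
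arcs, which raises its value by one.

Potential differences telescope around each face, so the final $\varphi$ is
a dual flow of value zero.
\end{proof}

\section{Rotating the flow}\label{sec_turn}

To rotate a flow, we increase the value of its certificate as far as
possible, and then flip the flow on the cut that blocks any further
increase.

\begin{proposition}\label{prp_turn}
Given a $k$-flow $x$ with a certificate $\varphi$, in $O(n\log n)$ time we
can either find a $k$-flow $x'$ with a certificate and with
$w(x')=w(x)+1$, or determine that no $k$-flow has winding number greater
than $w(x)$.
\end{proposition}

\begin{proof}
Form a planar network $N$ on the faces of $D$, with two opposite arcs
across each $a\in A$. One of them has capacity $|\lambda(a)-\varphi(a)|$:
it goes from $\lft(a)$ to $\rgt(a)$ if $x(a)=0$, and from $\rgt(a)$ to
$\lft(a)$ if $x(a)=1$. The other has infinite capacity. A flow from
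$\sigma$ to $\tau$ in $N$ defines a dual flow $\psi$, by taking net amounts
across each arc. The capacities ensure that $\varphi+\psi$
satisfies~\eqref{eq_fit}, so it is again a certificate for $x$.

Test by a graph search whether $N$ has a path from $\sigma$ to $\tau$ made
of arcs of infinite capacity. If it does, $x$ has certificates of
arbitrarily large value. Letting $\theta\to\infty$ in Lemma~\ref{lem_cert}
shows that $w(y)\le w(x)$ for every $k$-flow $y$.

Otherwise some cut has finite capacity. Compute a maximum flow $\psi$ from
$\sigma$ to $\tau$ using~\cite{BK09}.\footnote{For this computation,
replace $\infty$ by a number larger than the sum of the finite capacities;
the minimum cuts are unchanged. Loops can be deleted and parallel arcs
subdivided.} A search in its residual network gives a minimum cut: a set
$Z$ of faces, with $\tau\in Z$ and $\sigma\notin Z$, such that the arcs of
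$N$ entering $Z$ have finite capacity and are saturated, while those
leaving $Z$ carry no flow. Put
\[
  \varphi'=\varphi+\psi,\qquad x'=x+\delta\one_Z.
\]

Consider an arc $a$ with $\delta\one_Z(a)\ne0$. Exactly one of its sides is
in $Z$, and the arc of $N$ that enters $Z$ across $a$ is the one of finite
capacity. Hence $x(a)=0$ if $\delta\one_Z(a)=1$, and $x(a)=1$ if
$\delta\one_Z(a)=-1$. In both cases saturation gives
$\varphi'(a)=\lambda(a)$. Thus $x'$ lies in $\{0,1\}^A$ and arises from $x$
by flipping arcs that are tight for $\varphi'$. Since $\delta\one_Z$ is a
circulation, $x'$ is a $k$-flow, and $\varphi'$ is a certificate for it.
By~\eqref{eq_pairing}, $w(x')-w(x)=u\transp\delta\one_Z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $x_0$ be the $k$-flow of Lemma~\ref{lem_start}; if there is none, there
is no solution. Starting from $x_0$, apply Proposition~\ref{prp_turn} until
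the winding number is a multiple of $k$. This takes at most $k-1$ steps. If
a step fails, then by Lemma~\ref{lem_proper} no proper $k$-flow has winding
number at least $w(x_0)$. Otherwise we reach a proper $k$-flow whose
winding number is the least multiple of $k$ that is at least $w(x_0)$. By
Lemmas \ref{lem_proper} and~\ref{lem_cert}, it is shortest among the proper
$k$-flows of winding number at least $w(x_0)$.

Lemma~\ref{lem_cert} and Proposition~\ref{prp_turn} hold for any two
distinct faces $\sigma,\tau$ joined by a dual path $U$. So we may exchange
$\sigma$ and $\tau$ and reverse $U$. This replaces $w$ by $-w$, and the
certificate of $x_0$ remains valid because its value is zero. A second run
from $x_0$ therefore finds a shortest proper $k$-flow of (original) winding
number at most $w(x_0)$, if there is one.

If both runs fail, there is no proper $k$-flow, hence no solution.
Otherwise the shortest flow they return is a shortest proper $k$-flow, and
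Proposition~\ref{prp_gd} converts it into a shortest solution. Altogether
we have made at most $k$ calls to Dijkstra's algorithm and $2(k-1)$ planar
maximum flow computations, for a total time of $O(kn\log n)$.
\end{proof}

\section*{Conclusion}

The proof maintains one invariant, condition~\eqref{eq_fit}, and changes
the flow in one way, by flipping tight arcs. Flipping along a path raises
the value of the flow, and flipping along a dual cut raises its winding
number. By Lemma~\ref{lem_cert}, each flow met during the rotations is
shortest for its own winding number. Continuing them therefore also handles
a prescribed winding number, a variant noted in~\cite{CS08}.

Each maximum flow is computed from scratch, although consecutive networks
have the same underlying graph. It would be interesting to know whether
work can be shared between them, so that all the rotations together take
$o(kn\log n)$ time for large $k$.

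\end{document}
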